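\documentclass[12pt,leqno]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\def\F{\mathbb{F}_q}
\def\FF{\mathbb{F}_{q^2}}
\def\f{\F^*}
\def\ff{\FF^*}
\def\oA{\overline{A}}
\def\oz{\overline{z}}

\title{KATZ'S MIXED CHARACTER SUM IDENTITIES VIA KLOOSTERMAN SUMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To answer a question from quantum physics, N. Katz factored a matrix of
mixed character sums over a field of $q$ elements in the form
$P(j,k)=V(j)V(k)$. His proof, for characteristic $p>3$, is
sheaf-theoretic. Later proofs by Evans and by Evans and Greene cover all
odd $p$, using Mellin transforms and hypergeometric transformation
formulas. We give a short proof for every odd $q$ by showing that the two
sides are the same linear combination of Kloosterman sums. It uses only
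the basic properties of Gauss sums and a count of the roots of a
quadratic polynomial.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$ and a finite field $\F$ of characteristic $p$.
Multiplicative characters take the value $0$ at $0$. We write $\phi$ for
the quadratic character on $\F$, $M_8$ for a fixed character of order $8$
on $\FF$, and $\delta(j,k)$ for the Kronecker delta. For $z\in\FF$, put
$\oz=z^q$ and $Nz=z\oz$. Each element of $\f$ is the norm of exactly $q+1$
elements of $\FF$, and the elements of norm $1$ form a cyclic group $U$.

The canonical additive characters on $\F$ and $\FF$ are
\[
\psi(y):=\exp\Big(\frac{2\pi i}{p}\,\mathrm{Tr}_{\F/\mathbb{F}_p}(y)\Big),
\qquad \psi_2(z):=\psi(z+\oz).
\]
For a nontrivial multiplicative character $A$ on $\F$ and any $c\in\F$,
the Gauss sum $G(A):=\sum_{y\in\F}A(y)\psi(y)$ satisfies
\cite[Section 1.1]{BEW}
\begin{equation}\label{gauss}
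\sum_{y\in\F}A(y)\psi(cy)=\oA(c)G(A),\qquad G(A)G(\oA)=A(-1)q.
\end{equation}

Fix $a\in\f$. The subject of this paper is the matrix with entries
\begin{equation}\label{defP}
\begin{split}
P(j,k):={}&\delta(j,k)+\phi(-1)\delta(j,-k)\\
&+\frac{1}{G(\phi)}\sum_{x\in\f}\phi(a/x-x)\,
\psi\big(x(j+k)^2+(a/x)(j-k)^2\big).
\end{split}
\end{equation}
For $p>3$, Katz \cite[Theorem 10.2]{Katz} established the factorization
\begin{equation}\label{main}
P(j,k)=V(j)V(k),\qquad j,k\in\F,
\end{equation}
where the $V(j)$ are explicit character sums recalled below. With it he
settled a conjecture of Wootters on the distribution of the components of
certain quantum states; see \cite{ASSW} for the physical background.

Katz's argument rests on the rigidity of Kloosterman sheaves, and he asked
for a direct proof \cite[p. 223]{Katz}. Direct proofs, valid for all odd
$p$, were found by Evans \cite{Evans} for $q\equiv1\pmod4$ and by Evans
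and Greene \cite{EG} for $q\equiv3\pmod4$. Both compare the double Mellin
transforms of the two sides of \eqref{main}. The comparison in \cite{EG}
requires the Hasse--Davenport product and lifting theorems, Eisenstein
sums, and transformation formulas for hypergeometric ${}_2F_1$ functions
over $\F$. We know of no other proofs of \eqref{main}.

Our purpose is to prove \eqref{main} for all odd $q$ without any of these
tools. One change of variable expands $V(j)V(k)$ in Kloosterman sums
(Theorem \ref{thmV}), and one application of \eqref{gauss} does the same
for $P(j,k)$ (Theorem \ref{thmP}). The two expansions agree by
Lemma \ref{quartic}, an identity that holds for an arbitrary function
on $\F$.

The ingredients are classical, and our contribution is the observation
that they combine to give \eqref{main}. Lemma \ref{count} is the
substitution familiar from the theory of Dickson polynomials and Brewer
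sums. Lemma \ref{quartic} applies it in the way it is applied to Brewer's
sum $\sum_u\phi(u+2)\phi(u^2-2)$; see \cite{Brewer}, \cite{Whiteman}.
Lemma \ref{kloos} is the known relation between unitary and ordinary
Kloosterman sums; see for example \cite{CS}. Theorem \ref{thmV} is a
finite field counterpart of the product formula for Bessel functions that
comes from Neumann's addition theorem \cite[Chapter 11]{Watson}. All of
these are proved below.

We concentrate on the case $q\equiv3\pmod4$ treated in \cite{EG}. Here
Katz's sums are
\begin{equation}\label{defV}
V(j):=\tau^{-1}\phi(j)\sum_{\substack{z\in\FF\\ Nz=a}}M_8(z)\psi_2(j^2z),
\qquad j\in\F,
\end{equation}
where $\tau$ is a fixed square root of $qM_8(-a)$. The proof for this case
is completed in Section 5. A remark at the end of that section carries the
proof over to $q\equiv1\pmod4$.

\section{Identities for norm-restricted sums}

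In this section $q$ is any odd prime power. Define the Kloosterman sums
\[
K(n):=\sum_{x\in\f}\psi(x+an/x),\qquad n\in\F,
\]
so that $K(0)=-1$. For $b,c\in\F$,
\begin{equation}\label{split}
\sum_{x\in\f}\psi(bx+ca/x)=K(bc)+q\,\delta(b,0)\delta(c,0).
\end{equation}
Indeed, if $b\ne0$ we replace $x$ by $x/b$. If $b=0$, the left side is
$-1$ for $c\ne0$ and $q-1$ for $c=0$.

\begin{lem}\label{count}
For $n\in\f$ and any function $F:\F\to\mathbb{C}$,
\[
\sum_{\substack{z\in\FF\\ Nz=n}}F(z+n/z)+\sum_{x\in\f}F(x+n/x)
=2\sum_{u\in\F}F(u).
\]
\end{lem}

\begin{proof}
The terms on the left with argument $u$ come from the roots $r$ and $n/r$
of $X^2-uX+n$, which are permuted by conjugation. The root $r$ occurs in
the first sum when $\overline{r}=n/r$, and in the second when
$\overline{r}=r$. So a simple root occurs in exactly one of the sums, and
a double root occurs in both. In either case $F(u)$ appears twice.
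\end{proof}

\begin{lem}\label{kloos}
For $w\in\FF$,
\[
\sum_{\substack{z\in\FF\\ Nz=a}}\psi_2(wz)=q\,\delta(w,0)-K(Nw).
\]
\end{lem}

\begin{proof}
If $w=0$, both sides equal $q+1$. Otherwise $wz$ runs through the elements
of norm $n=aNw$. Now apply Lemma \ref{count} with $F=\psi$, for which the
right side is $0$.
\end{proof}

\begin{lem}\label{quartic}
Let $H$ be whichever of the groups $U$, $\f$ has order divisible by $4$,
and let $M$ be a character of order $4$ on $H$. For any function
$f:\F\to\mathbb{C}$,
\[
\sum_{u\in\F}\phi(u+2)f(u^2-2)=\sum_{t\in H}M(t)f(t+1/t).
\]
\end{lem}

\begin{proof}
The equation $v^2-2=u$ has $1+\phi(u+2)$ solutions $v\in\F$, so the left
side equals
\[
\sum_{v\in\F}\big\{f((v^2-2)^2-2)-f(v^2-2)\big\}.
\]
Put $h(t)=f(t+1/t)$. Since $(s+1/s)^2-2=s^2+1/s^2$, Lemma \ref{count} with
$n=1$ turns this into
\[
\frac12\sum_{s\in U}\{h(s^4)-h(s^2)\}
+\frac12\sum_{s\in\f}\{h(s^4)-h(s^2)\}.
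\]
The group other than $H$ is cyclic of order $2m$ with $m$ odd. Both
$s\mapsto s^4$ and $s\mapsto s^2$ map it two-to-one onto its subgroup of
order $m$, so it contributes $0$. In $H$, an element $t$ has
$1+M(t)+M^2(t)+M^3(t)$ fourth roots and $1+M^2(t)$ square roots. Hence $H$
contributes
\[
\frac12\sum_{t\in H}\{M(t)+M(1/t)\}h(t)=\sum_{t\in H}M(t)h(t),
\]
because $h(1/t)=h(t)$.
\end{proof}

\section{Kloosterman expansion of $V(j)V(k)$}

Until the closing remark, let $q\equiv3\pmod4$, so that $\phi(-1)=-1$.
For $j,k\in\f$, set
\[
f_{j,k}(v):=K(j^4+k^4-j^2k^2v),\qquad v\in\F.
\]

\begin{thm}\label{thmV}
For $j,k\in\f$,
\begin{equation}\label{expV}
V(j)V(k)=\delta(j,k)-\delta(j,-k)
-\frac{\phi(jk)}{q}\sum_{t\in U}M_8(t)f_{j,k}(t+1/t).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{defV},
\[
V(j)V(k)=\frac{\phi(jk)}{qM_8(-a)}\sum_{Nz=a}\ \sum_{Nw=a}
M_8(zw)\psi_2(j^2z+k^2w).
\]
For each $z$, write $w=-t\oz$, where $t$ runs through $U$. Then $zw=-at$
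and $\psi_2(k^2w)=\psi_2(k^2\overline{w})=\psi_2(-k^2z/t)$. Therefore
\[
V(j)V(k)=\frac{\phi(jk)}{q}\sum_{t\in U}M_8(t)
\sum_{Nz=a}\psi_2\big((j^2-k^2/t)z\big).
\]
As $N(j^2-k^2/t)=j^4+k^4-j^2k^2(t+1/t)$, Lemma \ref{kloos} evaluates the
inner sum as
\[
q\,\delta(t,k^2/j^2)-f_{j,k}(t+1/t).
\]
Since $U\cap\F=\{\pm1\}$ and $-1$ is a nonsquare in $\F$, the delta is
nonzero only for $t=1$ and $j=\pm k$. Its total contribution is thus
$\phi(jk)\delta(j^2,k^2)=\delta(j,k)-\delta(j,-k)$.
\end{proof}

\section{Kloosterman expansion of $P(j,k)$}

\begin{thm}\label{thmP}
For $j,k\in\f$,
\begin{equation}\label{expP}
P(j,k)=\delta(j,k)-\delta(j,-k)
-\frac{\phi(jk)}{q}\sum_{u\in\F}\phi(u+2)f_{j,k}(u^2-2).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{gauss},
\[
\frac{\phi(a/x-x)}{G(\phi)}
=\frac{\phi(-1)}{q}\sum_{y\in\F}\phi(y)\psi\big(y(a/x-x)\big).
\]
So the last term of \eqref{defP} equals
\begin{equation}\label{double}
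\frac{\phi(-1)}{q}\sum_{y\in\F}\phi(y)\sum_{x\in\f}\psi(bx+ca/x),
\end{equation}
where $b=(j+k)^2-y$ and $c=(j-k)^2+y$. Substitute $y=jk(u+2)$. Then
\begin{equation}\label{bc}
bc=(j^2+k^2-jku)(j^2+k^2+jku)=j^4+k^4-j^2k^2(u^2-2).
\end{equation}
Also $b+c=2(j^2+k^2)\ne0$, since $-1$ is a nonsquare. Hence by
\eqref{split} the inner sum in \eqref{double} is $K(bc)=f_{j,k}(u^2-2)$,
which gives \eqref{expP}.
\end{proof}

\section{Proof of Katz's identities (1.3)}

Suppose first that $jk=0$. Then $V(j)V(k)=0$, since $\phi(0)=0$. In
\eqref{defP} the two deltas cancel, and because $(j+k)^2=(j-k)^2$, the sum
on $x$ changes sign under $x\mapsto a/x$. Thus $P(j,k)=0$ as well.

Now let $jk\ne0$. If $g$ generates $\ff$, then $g^{q-1}$ generates $U$.
As $\gcd(q-1,8)=2$, the restriction of $M_8$ to $U$ has order $4$.
Lemma \ref{quartic}, with $H=U$ and $f=f_{j,k}$, therefore shows that the
right sides of \eqref{expV} and \eqref{expP} are equal. This proves
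\eqref{main} for every $q\equiv3\pmod4$ and every $a\in\f$. \qed

\bigskip

\noindent
\textit{Remark:}
The same method proves \eqref{main} for $q\equiv1\pmod4$. Let $A_4$ be a
character of order $4$ on $\F$, let $\tau$ now be a fixed square root of
$qA_4(-a)$, and put
\[
B(A,j):=\sum_{x\in\f}A(x)\psi(x+aj^4/x).
\]
In this case Katz's sums are \cite[(1.6), (1.7)]{Evans}
\[
V(j):=\frac{B(A_4,j)}{\tau}\quad(j\in\f),\qquad
V(0):=\frac{G(A_4)}{\tau}+\frac{\tau}{G(A_4)}.
\]
The last term of \eqref{defP} is still given by \eqref{double}, for all
$j,k\in\F$.

Let $jk\ne0$. Replacing $x$ by $j^2x$ gives
\[
\tau V(j)=\phi(j)\sum_{x\in\f}A_4(x)\psi\big(j^2(x+a/x)\big).
\]
Multiply by the corresponding sum for $\tau V(k)$, and write the variable
of that sum as $-at/x$. By \eqref{split},
\begin{align*}
V(j)V(k)&=\frac{\phi(jk)}{q}\sum_{t\in\f}A_4(t)\sum_{x\in\f}
\psi\big((j^2-k^2/t)x+(j^2-k^2t)a/x\big)\\
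&=\delta(j^4,k^4)+\frac{\phi(jk)}{q}\sum_{t\in\f}A_4(t)f_{j,k}(t+1/t),
\end{align*}
since both coefficients vanish just when $t=j^2/k^2=\pm1$, and then
$A_4(t)=\phi(jk)$. In \eqref{double}, we have $b=c=0$ just when
$j^2=-k^2$ and $y=(j+k)^2=2jk$, and then $\phi(y)=1$. So by \eqref{split}
and \eqref{bc},
\[
P(j,k)=\delta(j^4,k^4)
+\frac{\phi(jk)}{q}\sum_{u\in\F}\phi(u+2)f_{j,k}(u^2-2).
\]
Lemma \ref{quartic} with $H=\f$ now gives \eqref{main}.

By symmetry, only the case $k=0$ remains. The sum of $\phi(y)$ over the
solutions of $y^2=t$ is $A_4(t)(1+\phi(t))=A_4(t)+\oA_4(t)$. Thus
\eqref{double} and \eqref{split} give
\begin{align*}
P(j,0)&=2\delta(j,0)+\frac1q\sum_{t\in\F}\{A_4(t)+\oA_4(t)\}K(j^4-t)\\
&=2\delta(j,0)+\frac{G(A_4)}{\tau^2}B(A_4,j)
+\frac{A_4(a)}{G(A_4)}B(\oA_4,j),
\end{align*}
where we inserted the definition of $K$ and summed on $t$ using
\eqref{gauss}. For $j\ne0$, the substitution $x\mapsto aj^4/x$ shows that
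$A_4(a)B(\oA_4,j)=B(A_4,j)=\tau V(j)$, so $P(j,0)=V(j)V(0)$. For $j=0$, we
have $B(A_4,0)=G(A_4)$ and $A_4(a)B(\oA_4,0)=\tau^2/G(A_4)$, so
$P(0,0)=V(0)^2$. Hence \eqref{main} holds for all odd $q$.

\begin{thebibliography}{9}

\bibitem{ASSW}
I. Amburg, R. Sharma, D. M. Sussman, and W. K. Wootters,
States that ``look the same'' with respect to every basis in a mutually
unbiased set, J. Math. Phys. 55 (2014), 122206; arXiv:1407.4074.

\bibitem{BEW}
B. C. Berndt, R. J. Evans, and K. S. Williams,
\emph{Gauss and Jacobi Sums}, Wiley, New York, 1998.

\bibitem{Brewer}
B. W. Brewer, On certain character sums,
Trans. Amer. Math. Soc. 99 (1961), 241--245.

\bibitem{CS}
C. W. Curtis and K. Shinoda, Unitary Kloosterman sums and the
Gelfand--Graev representation of $GL_2$,
J. Algebra 216 (1999), 431--447.

\bibitem{Evans}
R. Evans, Some mixed character sum identities of Katz,
J. Number Theory 179 (2017), 17--32; arXiv:1607.05889.

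\bibitem{EG}
R. Evans and J. Greene, Some mixed character sum identities of Katz II,
Res. Number Theory 3 (2017), Article 8; arXiv:1609.01429.

\bibitem{Katz}
N. M. Katz, Rigid local systems and a question of Wootters,
Commun. Number Theory Phys. 6 (2012), 223--278.

\bibitem{Watson}
G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge University Press, Cambridge, 1944.

\bibitem{Whiteman}
A. L. Whiteman, A theorem of Brewer on character sums,
Duke Math. J. 30 (1963), 545--552.

\end{thebibliography}

\end{document}
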